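# Sharp rates and fluctuations in the homogenization of Stokes flow with a stochastic dynamical boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the evolution Stokes equation in a periodically perforated domain, with a noisy dynamical Fourier condition on the holes. Bessaih, Efendiev and Maris obtained a weak homogenization limit for additive noise. We prove strong convergence, allowing Lipschitz multiplicative noise both in the fluid and on the holes. For regular data the sharp rate is $\varepsilon$ when the boundary noise is additive, and $\varepsilon\sqrt{|\log\varepsilon|}$ in general. At the second scale the error converges stably to the solution of a linear SPDE driven by new, independent Brownian motions. We also compute the leading term of the viscous dissipation, which diverges like $1/\varepsilon$.

## 1. The problem and earlier work

Let $d\ge2$ and $Y=(0,1)^d$. Let $O\Subset Y$ be a nonempty smooth open set such that $Y^*=Y\setminus\overline O$ is connected, and put $\theta=|Y^*|$. Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain.

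A *cell* is a cube $Q=\varepsilon(k+Y)$, $k\in\mathbb Z^d$. It is *perforated* if $\overline Q\subset D$. Removing $\varepsilon(k+\overline O)$ from every perforated cell gives the fluid domain $D_\varepsilon$. Let $\Gamma_\varepsilon$ be the boundary of the holes, $n$ the normal pointing out of the fluid, and $P=\mathrm{Id}-n\otimes n$.

Fix $\nu>0$, $b\ge0$, $T>0$ and independent Brownian motions $W=(W_j)_{j\ge1}$. We consider the Itô system

$$
\begin{aligned}
du^\varepsilon&=\big(\nu\Delta u^\varepsilon-\nabla p^\varepsilon+f(t,x,u^\varepsilon)\big)dt+g(t,x,u^\varepsilon)\,dW,\quad \operatorname{div}u^\varepsilon=0&&\text{in }D_\varepsilon,\\
\varepsilon^2du^\varepsilon&=-\big(\nu\partial_nu^\varepsilon-p^\varepsilon n+\varepsilon bu^\varepsilon\big)dt+\varepsilon h(t,x,x/\varepsilon,u^\varepsilon)\,dW&&\text{on }\Gamma_\varepsilon,
\end{aligned}\tag{1}
$$

with $u^\varepsilon=0$ on $\partial D$. Here $g\,dW=\sum_jg_j\,dW_j$, and $h$ is periodic in its third argument.

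Bessaih, Efendiev and Maris [1] introduced (1) with $f,g,h$ independent of $u^\varepsilon$. Their main result is weak convergence of $1_{D_\varepsilon}u^\varepsilon$ in $L^2(\Omega\times(0,T)\times D)$. The closest other results are the following.

- Wang and Duan [2] studied the scalar analogue, with additive noise and convergence in law.
- Bessaih and Maris [3] derived a Darcy law with memory for a slip condition in a different scaling.
- Mohammed and Ahmed [4] proved corrector results for linear stochastic parabolic equations with a Robin condition.
- Rates are known for deterministic problems; see [5, 6], and [7] for perforated elasticity. Meshkova and Suslina [6] bound the semigroup error for periodic parabolic systems by $C\varepsilon(t+\varepsilon^2)^{-1/2}$.

To my knowledge, no strong convergence, rate or fluctuation theorem was known for (1).

The argument in the arXiv version of [1] uses a uniform bound on $\mathbb E\int_0^T\|\nabla u^\varepsilon\|^2dt$. That bound is derived for an abstract equation in which $\varepsilon u^\varepsilon|_{\Gamma_\varepsilon}$ is driven by $\varepsilon h\,dW$, whereas (1) gives $h\,dW$. Theorem 3 below shows that the bound fails for (1) whenever the noise has a tangential component. We use no estimate from [1].

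## 2. Results

### Formulation

Function spaces are vector valued where appropriate, and norms of noise coefficients include the $\ell^2$ sum over $j$. We write $\|\cdot\|_U$ for the $L^2(U)$ norm, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(D)$. For a process $v$, set
$$[\![v]\!]_E^2=\mathbb E\int_0^T\|v(t)\|_E^2\,dt .$$
Throughout, $\varepsilon$ is small and constants do not depend on it.

Let $X=L^2(\mu)$, where $\mu=dx|_{D_\varepsilon}+\varepsilon\,d\sigma|_{\Gamma_\varepsilon}$, with product $\langle\cdot,\cdot\rangle$. Its elements have a bulk part and a surface part. An $H^1$ function is viewed in $X$ by restriction and trace. Put
$$
m(v,w)=\int_{D_\varepsilon}v\cdot w+\varepsilon^2\int_{\Gamma_\varepsilon}v\cdot w,\qquad
a(v,w)=\nu\int_{D_\varepsilon}\nabla v:\nabla w+\varepsilon b\int_{\Gamma_\varepsilon}v\cdot w .
$$
Let $V=\{\phi\in H^1(D_\varepsilon):\operatorname{div}\phi=0,\ \phi|_{\partial D}=0\}$. Let $H$ be its closure in $X$, equipped with the product $m$. Thus $\|v\|_H\le\|v\|_X\le\varepsilon^{-1/2}\|v\|_H$. Let $A$ be the positive self-adjoint operator on $H$ with form $a$.

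Write $F_\varepsilon(v)=(f(t,x,v),0)$ and $G_\varepsilon(v)=(g(t,x,v),h(t,x,x/\varepsilon,v))$. System (1) means
$$
d\,m(u^\varepsilon,\phi)+a(u^\varepsilon,\phi)\,dt=\langle F_\varepsilon(u^\varepsilon),\phi\rangle\,dt+\langle G_\varepsilon(u^\varepsilon),\phi\rangle\,dW,\qquad\phi\in V.\tag{2}
$$

**Hypothesis (H).**

- Each $c\in\{f,g,h\}$ has the form $c^0(t,x)+c^1$. The function $c^1$ is Borel, uniformly Lipschitz in $(x,v)$, and square integrable at $v=0$.
- We have $f^0,g^0\in L^2(0,T;L^2(D))$ and $h^0\in L^2(0,T;H^1(D))$.
- The initial data $u_0^\varepsilon$ are $H$-valued, $\mathcal F_0$-measurable and bounded in $L^2(\Omega;X)$. For some $u_0\in L^2(\Omega\times D)$,
$$e_\varepsilon:=\|1_{D_\varepsilon}u_0^\varepsilon-\theta u_0\|_{L^2(\Omega;H^{-1}(D))}\to0 .$$

All coefficients allowed in [1] satisfy (H). For deterministic initial data, the last condition is just weak convergence.

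**Hypothesis (R).** In addition, $D$ is $C^{1,1}$, $f^0,g^0\in L^2(0,T;H^1(D))$, and $e_\varepsilon=O(\varepsilon)$.

Every $\mathcal F_0$-measurable $u_0\in L^2(\Omega\times D)$ admits data with $e_\varepsilon=O(\varepsilon)$: take $u_0^\varepsilon=\mathcal Tu_0$, with $\mathcal T$ from Lemma 4.

### The limit equation

The cell problem is that of [1]. For a matrix $\Lambda$, let $(\chi_\Lambda,q_\Lambda)\in H^1_{\rm per}(Y^*)\times L^2(Y^*)$ solve
$$
\operatorname{div}(\Lambda y+\chi_\Lambda)=0,\qquad\int_{Y^*}\big(\nu(\Lambda+\nabla\chi_\Lambda)-q_\Lambda\mathrm{Id}\big):\nabla\phi=0\quad(\phi\in H^1_{\rm per}(Y^*)).
$$
We fix the additive constant by $\int_{Y^*}(\Lambda y+\chi_\Lambda)=\theta\int_Y\Lambda y$. Define
$$\mathcal C\Lambda=\int_{Y^*}\big(\nu(\Lambda+\nabla\chi_\Lambda)-q_\Lambda\mathrm{Id}\big).$$
Testing with $\chi_{\Lambda'}$ gives $\mathcal C\Lambda:\Lambda'=\nu\int_{Y^*}(\Lambda+\nabla\chi_\Lambda):(\Lambda'+\nabla\chi_{\Lambda'})$. Hence $\mathcal C$ is symmetric, and it is positive definite by connectedness and periodicity.

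Let $A_0$ be the self-adjoint operator on $L^2(D)$ defined by
$$\theta(A_0v,\psi)=a_0(v,\psi):=(\mathcal C\nabla v,\nabla\psi)+b|\partial O|(v,\psi),\qquad v,\psi\in H_0^1(D),$$
and put $S(t)=e^{-tA_0}$. With $\bar g=g+\theta^{-1}\int_{\partial O}h\,d\sigma(y)$, the limit equation is
$$du+A_0u\,dt=f(u)\,dt+\bar g(u)\,dW,\qquad u(0)=u_0.\tag{3}$$
This agrees with the limiting variational identity in [1]. The final displayed equation there differs in the sign of the friction term and in factors of $\theta$.

By the standard Lipschitz theory [8, 9], equations (2) and (3) have unique variational solutions, which are also mild solutions. Moreover $[\![u]\!]_{H^1_0}<\infty$.

### Statements

Put
$$\delta=\delta_\varepsilon=\varepsilon\sqrt{\frac{2|\log\varepsilon|}{\pi\nu}} .$$

**Theorem 1 (strong convergence and rates).** Assume (H).

(a) $[\![u^\varepsilon-u]\!]_X\to0$.

(b) Under (R), $[\![u^\varepsilon-u]\!]_X\le C\delta$.

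(c) Under (R), if $h$ does not depend on $v$, then $[\![u^\varepsilon-u]\!]_{D_\varepsilon}\le C\varepsilon$.

(d) There is $c=c(O)>0$ such that $\liminf\varepsilon^{-1}[\![u^\varepsilon-u]\!]_{D_\varepsilon}\ge c\,[\![\operatorname{div}u]\!]_D$.

By (d), the rate in (c) is sharp. For the next statement, let $\mathcal Mv$ extend $v\in L^2(D_\varepsilon)$ to $D$ by filling each hole with the mean of $v$ over the fluid part of its cell.

**Theorem 2 (fluctuations).** Assume (R), and assume that $f,g,h$ are differentiable in $v$, with derivatives $f',g',h'$. Put
$$\Xi_{ij}(t,x)=\frac1\theta\int_{\partial O}h_i'(t,x,y,u)\,P(y)\,h_j(t,x,y,u)\,d\sigma(y).$$
On an extension of the probability space, let $(B_{ij})$ be independent Brownian motions, independent of $\mathcal F$. Let $z$ solve
$$dz+A_0z\,dt=f'(u)z\,dt+\bar g'(u)z\,dW+\sum_{i,j}\Xi_{ij}\,dB_{ij},\qquad z(0)=0.\tag{4}$$
Then $\delta^{-1}(\mathcal Mu^\varepsilon-u)\to z$ stably in law in $L^2((0,T)\times D)$, and
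$$\lim_{\varepsilon\to0}\frac{[\![\mathcal Mu^\varepsilon-u]\!]_D^2}{\varepsilon^2|\log\varepsilon|}=\frac2{\pi\nu}[\![z]\!]_D^2 .$$

Stable convergence means convergence in law jointly with every $\mathcal F$-measurable random variable.

The limit $z$ vanishes only if $\Xi=0$. For a single noise with $h_1(v)=v$, we have $\Xi_{11}=\theta^{-1}\big(\int_{\partial O}P\,d\sigma\big)u$, and this matrix is positive definite. So the logarithm in Theorem 1(b) cannot be removed, even in the bulk norm.

**Theorem 3 (dissipation).** Under (H),
$$\lim_{\varepsilon\to0}\varepsilon\,[\![\nabla u^\varepsilon]\!]_{D_\varepsilon}^2=\frac1{2\nu}[\![Ph(u)]\!]^2_{D\times\partial O}.$$

### Method

Sections 3 and 4 give a time-integrated semigroup estimate with no logarithmic loss. Section 5 shows that a tangential impulse on the holes produces an additional boundary velocity $\varepsilon(\pi\nu t)^{-1/2}$ for $\varepsilon^4<t<\varepsilon^2$. This kernel has $L^2$ norm $\delta$. Multiplicative noise carries the resulting fluctuation into the bulk.

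We borrow local quasi-interpolation from [10], skew flux potentials from [11], duality with boundary-strip estimates from [5], and divergence-free boundary layers from [12]. The motions $B_{ij}$ arise as in the error analysis of the Euler scheme [13].

## 3. A divergence-free transfer operator

Write $Q^*=Q\cap D_\varepsilon$. We extend each $\phi\in V$ to $H_0^1(D)$ by the standard cellwise extension [14], keeping the same name. It satisfies $\|\nabla\phi\|_{Q\cap D}\le C\|\nabla\phi\|_{Q^*}$.

A *strip* is a set $\Sigma=\{x\in D:\operatorname{dist}(x,\partial D)<R\varepsilon\}$ with $R$ fixed. We use the following standard trace and Poincaré inequalities, in which $\psi_Q$ is the mean over a perforated cell:
$$\|\phi\|_X^2\le C\|\phi\|_{D_\varepsilon}\big(\|\phi\|_{D_\varepsilon}+\varepsilon\|\nabla\phi\|_{D_\varepsilon}\big),\tag{5}$$
$$\|\psi-\psi_Q\|_Q+\|\psi-\psi_Q\|_{L^2(Q,\mu)}\le C\varepsilon\|\nabla\psi\|_Q,\tag{6}$$
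$$\|\psi\|_\Sigma\le C\varepsilon\|\nabla\psi\|\quad(\psi\in H_0^1(D)),\qquad\|v\|_\Sigma^2\le C\varepsilon\|v\|\,\|v\|_{H^1(D)}.\tag{7}$$

Suppose $w\in X$ and $v\in L^2(D)$ satisfy $\int_Qw\,d\mu=\int_Qv\,dx$ on every perforated cell. Subtracting $\psi_Q$ on these cells and using (7) elsewhere gives
$$|\langle w,\psi\rangle-(v,\psi)|\le C\varepsilon(\|w\|_X+\|v\|)\|\nabla\psi\|,\qquad\psi\in H_0^1(D).\tag{8}$$

**Lemma 4.** There are a linear map $\mathcal T:L^2(D)\to V$ and strips $\Sigma\subset\Sigma'$ such that, for $v\in L^2(D)$, $\psi\in H_0^1(D)$ and $\phi\in V$:

**(T1)** $\|\mathcal Tv\|_X\le C\|v\|$ and $|m(\mathcal Tv,\psi)-\theta(v,\psi)|\le C\varepsilon\|v\|\|\nabla\psi\|$.

**(T2)** $\|\mathcal T\psi-\psi\|_X+\varepsilon\|\nabla\mathcal T\psi\|\le C\varepsilon\|\nabla\psi\|$ and $\|\nabla\mathcal T\psi\|_\Sigma\le C\|\nabla\psi\|_{\Sigma'}$.

**(T3)** If also $\psi\in H^2(D)$, then
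$$|a(\mathcal T\psi,\phi)-a_0(\psi,\phi)|\le C\varepsilon\|\psi\|_{H^2}\|\nabla\phi\|+C\|\nabla\psi\|_\Sigma\|\nabla\phi\|_\Sigma .$$

*Proof.* **Step 1: a local inverse of the divergence.** For each cell $Q$ meeting $D$, choose an open set $U_Q$ with $Q\cap D\subset U_Q\subset D$ and diameter at most $C\varepsilon$, star-shaped with respect to a ball of radius $2\sqrt d\,\varepsilon$. Away from $\partial D$ take a ball. Near $\partial D$ take the part of a sufficiently tall coordinate cylinder above the Lipschitz graph. Each $U_Q$ contains a hole $O_Q$.

Bogovskii's operator [15, Lemma III.3.1] is a linear right inverse of the divergence from mean-zero $L^2(U_Q)$ into $H_0^1(U_Q)$. Its gradient bound depends only on the ratio of the diameter to the radius of the ball. For $q\in L^2(D_\varepsilon)$, apply it to
$$q1_{Q^*}-|O_Q|^{-1}1_{O_Q}\int_{Q^*}q ,$$
and call the result $\mathcal B_Qq$. Then $\|\mathcal B_Qq\|+\varepsilon\|\nabla\mathcal B_Qq\|\le C\varepsilon\|q\|_{Q^*}$. The sum $\mathcal Bq=\sum_Q\mathcal B_Qq$ satisfies $\operatorname{div}\mathcal Bq=q$ in $D_\varepsilon$.

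**Step 2: a field that adjusts means.** Let $\varphi\in C_c^\infty(Y)$ equal $1$ near $\overline O$, and let $c\in\mathbb R^d$. The field with components $(d-1)^{-1}\sum_j\partial_j[\varphi(c_iy_j-c_jy_i)]$ is divergence free, equals $c$ on $O$, and has zero integral over $Y$. Hence there is a matrix field $\Theta\in C_c^\infty(Y)$ with divergence-free columns and $\int_{Y^*}\Theta=\mathrm{Id}$. We extend it periodically.

**Step 3: definition of $\mathcal T$.** For an affine field $\ell$, put $\ell^\varepsilon=\ell+\varepsilon\chi_{\nabla\ell}(\cdot/\varepsilon)$. This field is divergence free. By our normalization, $\int_{Q^*}\ell^\varepsilon=\theta\int_Q\ell$ on perforated cells.

Let $(\vartheta_Q)$ be a smooth partition of unity, made of translates of one rescaled function, with $\vartheta_Q\in C_c^\infty(3Q)$. Let $\ell_Q$ be the $L^2(Q)$ projection of $v$ onto affine fields. Write $\sum'$ for the sum over cells that are perforated together with all their neighbours. On $D_\varepsilon$ define
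$$v_0=\sum\nolimits'\vartheta_Q\ell_Q^\varepsilon,\qquad v_1=v_0-\mathcal B\operatorname{div}v_0,$$
$$\mathcal Tv=v_1+\sum_{Q\text{ perforated}}1_Q\,\Theta(\cdot/\varepsilon)\,\varepsilon^{-d}\Big(\theta\int_Qv-\int_{Q^*}v_1\Big).$$
Then $\mathcal Tv\in V$, and $\int_{Q^*}\mathcal Tv=\theta\int_Qv$ on perforated cells.

Every operation above has range $O(\varepsilon)$. Let $Q^+$ be a sufficiently large fixed dilate of $Q$, and extend $v$ by zero outside $D$. By scaling,
$$\|\mathcal Tv\|_{Q^*}+\varepsilon\|\nabla\mathcal Tv\|_{Q^*}\le C\|v\|_{Q^+}.\tag{9}$$
Call $Q$ *interior* if $Q^+\subset D$. If $Q$ is interior and $v=\ell$ is affine on $Q^+$, both corrections vanish on $Q$, so $\mathcal Tv=\ell^\varepsilon$ on $Q^*$. For any other cell meeting $D$, a fixed fraction of $2Q^+$ lies outside $D$. For such cells,
$$\|\psi\|_{Q^+}\le C\varepsilon\|\nabla\psi\|_{2Q^+}.\tag{10}$$
Choose $\Sigma$ to contain $2Q^+\cap D$ for all these cells.

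**Step 4: (T1) and (T2).** The first bound in (T1) follows from (9) and (5). For the second, apply (8) to the bulk part of $\mathcal Tv$ and to $\theta v$. The surface part of $m$ contributes at most $\varepsilon\|\mathcal Tv\|_X\|\psi\|_X$.

On interior cells, subtract a constant from $\psi$ in (9). On the other cells, use (10). In both cases
$$\|\mathcal T\psi-\psi\|_{Q^*}+\varepsilon\|\nabla\mathcal T\psi\|_{Q^*}\le C\varepsilon\|\nabla\psi\|_{2Q^+}.$$
Summation and (5) give (T2).

**Step 5: (T3).** Let $L=\sum'\vartheta_Q\nabla\ell_Q$, with the $\ell_Q$ formed from $\psi$. Put $N(y)\Lambda=1_{Y^*}(\Lambda+\nabla\chi_\Lambda)$ and
$$E_Q(\psi)=\|\nabla\mathcal T\psi-N(\cdot/\varepsilon)L\|_{Q^*}+\|\nabla\psi-L\|_Q+\varepsilon^{1+d/2}\sup_Q|\nabla L| .$$
This seminorm is at most $C(\varepsilon^{-1}\|\psi\|_{Q^+}+\|\nabla\psi\|_{Q^+})$. On an interior cell it vanishes when $\psi$ is affine on $Q^+$. Subtracting an affine approximation gives $E_Q\le C\varepsilon\|\nabla^2\psi\|_{Q^+}$ there. On the other cells, (10) gives $E_Q\le C\|\nabla\psi\|_{2Q^+}$.

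Define the periodic tensor
$$\beta(y)\Lambda=\nu N(y)\Lambda-1_{Y^*}q_\Lambda\mathrm{Id}-\mathcal C\Lambda .$$
By the cell problem, $\beta\Lambda$ has mean zero and divergence-free rows on the torus. Hence $\beta_{ij}=\sum_l\partial_l\Upsilon_{ijl}$, where
$$\Upsilon_{ijl}=\Delta^{-1}(\partial_l\beta_{ij}-\partial_j\beta_{il})\in H^1_{\rm per}$$
is skew in $j,l$. Since $\operatorname{div}\phi=0$ in $D_\varepsilon$, integration by parts yields
$$
\begin{aligned}
\nu\int_{D_\varepsilon}N(\tfrac x\varepsilon)L:\nabla\phi-\int_D\mathcal CL:\nabla\phi
&=\int_D\beta(\tfrac x\varepsilon)L:\nabla\phi\\
&=-\varepsilon\sum_{i,j,l}\int_D\big(\Upsilon_{ijl}(\tfrac x\varepsilon)\,\partial_lL\big)\partial_j\phi_i .
\end{aligned}
$$
The gradient terms of $a(\mathcal T\psi,\phi)$ and $a_0(\psi,\phi)$ therefore differ by at most $C\sum_QE_Q\|\nabla\phi\|_Q$. The friction terms differ by at most $C\varepsilon\|\nabla\psi\|\|\nabla\phi\|$, by (T2), (6) and (7). This proves (T3). ∎

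## 4. A semigroup estimate without logarithmic loss

We extend all forms bilinearly to complex fields. The Fourier transform of $1_{t>0}e^{-tA}w$ is $(i\tau+A)^{-1}w$. The spectral theorem gives
$$\int_{\mathbb R}\|\nabla(i\tau+A)^{-1}w\|^2d\tau\le C\|w\|_H^2,\qquad\int_0^\infty\|e^{-tA}w\|_H^2dt=\tfrac12\|A^{-1/2}w\|_H^2,\tag{11}$$
and the same holds for $A_0$.

If $D$ is $C^{1,1}$, elliptic regularity gives $\|\psi\|_{H^2}\le C\|A_0\psi\|$. By (7), for any strip $\Sigma$ and any $\lambda\ne0$ that is positive or imaginary,
$$\|\nabla(\lambda+A_0)^{-1}v\|_\Sigma\le C\varepsilon^{1/2}|\lambda|^{-1/4}\|v\|.\tag{12}$$

For $w\in H$, define $w^\flat\in L^2(D)$ by $\theta(w^\flat,v)=m(w,\mathcal Tv)$ for all $v\in L^2(D)$. By (T1) and (T2),
$$\|w^\flat\|\le C\|w\|_H,\qquad|m(w,\psi)-\theta(w^\flat,\psi)|\le C\varepsilon\|w\|_H\|\nabla\psi\|.\tag{13}$$

**Lemma 5.** If $D$ is $C^{1,1}$, then for every $w\in H$,
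$$\int_{\mathbb R}|\tau|^{-1/2}\|\nabla(i\tau+A)^{-1}w\|_\Sigma^2\,d\tau\le C\varepsilon\|w\|_H^2 .$$

*Proof.* We first show that
$$\|\nabla(s+A)^{-1}w\|_\Sigma\le C\varepsilon^{1/2}s^{-1/4}\|w\|_H,\qquad s>0.\tag{14}$$
For $s\ge\varepsilon^{-2}$, this follows from the energy bound $Cs^{-1/2}\|w\|_H$.

For $s\le\varepsilon^{-2}$, put $\psi=(s+A_0)^{-1}w^\flat$ and $r=(s+A)^{-1}w-\mathcal T\psi\in V$. Then
$$
\begin{aligned}
s\,m(r,r)+a(r,r)={}&[m(w,r)-\theta(w^\flat,r)]-s[m(\mathcal T\psi,r)-\theta(\psi,r)]\\
&-[a(\mathcal T\psi,r)-a_0(\psi,r)].
\end{aligned}
$$
By (13), (T1), (T3) and (12),
$$\|\nabla r\|\le C(\varepsilon+\varepsilon^{1/2}s^{-1/4})\|w\|_H\le C\varepsilon^{1/2}s^{-1/4}\|w\|_H .$$
By (T2) and (12), $\|\nabla\mathcal T\psi\|_\Sigma$ obeys the same bound. This proves (14).

Now let $w_j=1_{[2^j,2^{j+1})}(A)w$. For $2^l\le|\tau|<2^{l+1}$, apply (14) with $s=2^j$ to the vector $(2^j+A)(i\tau+A)^{-1}w_j$. This gives
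$$\|\nabla(i\tau+A)^{-1}w_j\|_\Sigma\le C\varepsilon^{1/2}\frac{2^{3j/4}}{2^j+2^l}\|w_j\|_H .$$
The integral in the lemma is thus at most
$$C\varepsilon\sum_{l\in\mathbb Z}\Big(\sum_j2^{-|j-l|/4}\|w_j\|_H\Big)^2\le C\varepsilon\|w\|_H^2,$$
by Young's inequality. ∎

**Proposition 6.** There is $\varpi=\varpi(\varepsilon)\ge\varepsilon$, tending to zero and equal to $\varepsilon$ if $D$ is $C^{1,1}$, such that for $w\in H$ and $v\in L^2(D)$,
$$
\|e^{-tA}w-S(t)v\|_{L^2(\mathbb R_+;X)}\le C\varpi(\|w\|_H+\|v\|)+C\sup_{0\ne\psi\in H_0^1}\frac{|m(w,\psi)-\theta(v,\psi)|}{\|\nabla\psi\|}.
$$

*Proof.* Let $\phi=(i\tau+A)^{-1}w$. For $\|\varphi\|\le1$, let $\psi=(i\tau+A_0)^{-1}\varphi$. Testing the equation for $\phi$ with $\mathcal T\psi$ gives
$$
\theta\big((i\tau+A_0)^{-1}w^\flat-\phi,\varphi\big)=i\tau[m(\mathcal T\psi,\phi)-\theta(\psi,\phi)]+[a(\mathcal T\psi,\phi)-a_0(\psi,\phi)].
$$
Since $|\tau|\|\psi\|\le1$, the first term on the right is at most $C\varepsilon\|\nabla\phi\|$ in modulus, by (T1).

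If $D$ is $C^{1,1}$, then (T3) and (12) bound the second term by
$$C\varepsilon\|\nabla\phi\|+C\varepsilon^{1/2}|\tau|^{-1/4}\|\nabla\phi\|_\Sigma .$$

If $D$ is only Lipschitz, consider the seminorms
$$\psi\mapsto\sup_{0\ne\phi\in V}\frac{|a(\mathcal T\psi,\phi)-a_0(\psi,\phi)|}{\|\nabla\phi\|}.$$
They are uniformly bounded on $H_0^1$ by (T2), and tend to zero on $C_c^\infty(D)$ by (T3). They therefore tend to zero uniformly on $\{\|A_0\psi\|\le1\}$, which is precompact in $H_0^1$. So the second term is at most $\varpi\|\nabla\phi\|$, for some $\varpi\to0$.

Take the supremum over $\varphi$, square, and integrate in $\tau$. Plancherel's theorem, (11) and Lemma 5 give
$$\|e^{-tA}w-S(t)w^\flat\|_{L^2(\mathbb R_+\times D)}\le C\varpi\|w\|_H .$$
By (11) for $A_0$, replacing $w^\flat$ by $v$ costs $C\|w^\flat-v\|_{H^{-1}}$, which (13) bounds by the stated right side. Finally, (5) and the gradient bounds in (11) give the estimate in $X$. ∎

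## 5. The response to boundary forcing

Let $J:H\to X$ be the inclusion, so that $m(J^*w,\phi)=\langle w,\phi\rangle$. Put
$$K(t)=Je^{-tA}J^*,\qquad\widehat K(\tau)=J(i\tau+A)^{-1}J^* .$$
Since $\|K(t)\|=\|Je^{-tA/2}\|^2$, inequality (5) and the bound $\|J\|^2\le\varepsilon^{-1}$ give
$$\|K(t)\|\le C\min\{1+\varepsilon t^{-1/2},\ \varepsilon^{-1}\}.\tag{15}$$
For $\phi=\widehat K(\tau)w$, testing with $\bar\phi$ gives $|\tau|\|\phi\|_H^2+\nu\|\nabla\phi\|_{D_\varepsilon}^2\le2\|w\|_X\|\phi\|_X$. The same two facts then yield
$$\|\widehat K(\tau)\|\le C\min\{\varepsilon|\tau|^{-1/2},\ (\varepsilon|\tau|)^{-1}\},\qquad|\tau|\ge\varepsilon^{-2}.\tag{16}$$
Also, by (5) and (11),
$$\int_{|\tau|\ge\varepsilon^{-2}}\|(i\tau+A)^{-1}w\|_X^2\,d\tau\le C\varepsilon^2\|w\|_H^2.\tag{17}$$

### Two-scale data

Let $\mathbb X=L^2(D)\times L^2(D\times\partial O)$. Let $\Pi$ average in $x$ over each perforated cell and act as the identity elsewhere. It is an orthogonal projection that converges strongly to the identity. For $F=(F_1,F_2)\in\mathbb X$, put
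$$\bar F=F_1+\theta^{-1}\int_{\partial O}F_2\,d\sigma,\qquad PF=(0,PF_2),\qquad\mathcal IF=\big(\Pi F_1,(\Pi F_2)(x,x/\varepsilon)\big).$$
The map $\mathcal I:\mathbb X\to X$ is a contraction, and $\int_Q\mathcal IF\,d\mu=\theta\int_Q\bar F$ on perforated cells.

The following two types of data, with scalar $c\in L^2(D)$, span a dense subspace of $\mathbb X$.

**Type N:** $F=(F_1,0)$, or $F=(0,c(x)\alpha(y)n(y))$ with $\alpha$ smooth. For these,
$$PF=0,\qquad\|J^*\mathcal IF\|_H\le C_F.\tag{18}$$
This is clear for $(F_1,0)$. In the second case, extend $\alpha$ to $C_c^\infty(Y)$. For $\phi\in V$, the divergence theorem gives $\langle\mathcal IF,\phi\rangle=\int_{D_\varepsilon}c_\varepsilon(\nabla\alpha)(x/\varepsilon)\cdot\phi$. Here $c_\varepsilon$ equals $\Pi c$ on perforated cells and zero elsewhere.

**Type T:** $F=(0,c(x)\xi(y))$ with $\xi$ smooth and tangential. Let $\varrho=\operatorname{dist}(\cdot,O)$. Extend $\xi$ smoothly, with support in a thin collar of $\partial O$ and with $\xi\cdot\nabla\varrho=0$. For $\operatorname{Re}\gamma>0$, define
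$$w^\gamma_i=-\gamma^{-1}\sum_j\partial_j\big[e^{-\gamma\varrho}(\xi_i\partial_j\varrho-\xi_j\partial_i\varrho)\big]=e^{-\gamma\varrho}(\xi_i+\gamma^{-1}\tilde\xi_i),\tag{19}$$
where $\tilde\xi$ is smooth and independent of $\gamma$. This field is divergence free, so $c_\varepsilon w^\gamma(\cdot/\varepsilon)\in V$.

### Expansion of the kernel

Define
$$k(t)=\frac\varepsilon{\sqrt{\pi\nu t}}\,1_{[\varepsilon^4,\varepsilon^2]}(t),\qquad\mathcal R(t)F=K(t)\mathcal IF-S(t)\bar F-k(t)\,\mathcal IPF .$$
Note that $\|k\|_{L^2}=\delta$.

**Proposition 7.** For every $F\in\mathbb X$:

(a) $\|\mathcal RF\|_{L^2(\mathbb R_+\times D_\varepsilon)}\le C\varpi\|F\|_{\mathbb X}$.

(b) $\|\mathcal RF\|_{L^2(\mathbb R_+;X)}\le C(\varpi+\delta)\|F\|_{\mathbb X}$.

(c) If $D$ is $C^{1,1}$ and $F$ is fixed, then $\|\mathcal RF\|_{L^2(\mathbb R_+;X)}=o(\delta)$.

*Proof.* Take $\|F\|_{\mathbb X}=1$ and write $J^*\mathcal IF=\mathcal T\bar F+r$. By (8) and (T1), $|m(r,\phi)|\le C\varepsilon\|\nabla\phi\|$ on $V$. Thus $\|A^{-1/2}r\|_H\le C\varepsilon$. We have
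$$\mathcal R(t)F=[e^{-tA}\mathcal T\bar F-S(t)\bar F]+[e^{-tA}r-k(t)\mathcal IPF].$$
The first bracket is $O(\varpi)$ in $L^2(\mathbb R_+;X)$, by Proposition 6 and (T1). By (11), $e^{-tA}r$ is $O(\varepsilon)$ in $L^2(\mathbb R_+;H)$. Since $\mathcal IPF$ has no bulk part, (a) follows.

**Reduction to a frequency band.** Let $\mathbb B=\{\varepsilon^{-2}\le|\tau|\le\varepsilon^{-4}\}$ and $\kappa(\tau)=\varepsilon(i\nu\tau)^{-1/2}$. We claim that
$$\|\hat k-\kappa1_{\mathbb B}\|_{L^2(\mathbb R)}\le C\varepsilon.\tag{20}$$
Use $\int_0^\infty(\pi t)^{-1/2}e^{-i\tau t}dt=(i\tau)^{-1/2}$, together with
$$\Big|\int_0^st^{-1/2}e^{-i\tau t}dt\Big|\le2\sqrt s,\qquad\Big|\int_s^\infty t^{-1/2}e^{-i\tau t}dt\Big|\le\frac2{|\tau|\sqrt s}.$$
The difference in (20) is then at most $C\varepsilon^2$ below the band, $C(\varepsilon^3+|\tau|^{-1})$ in the band, and $C(\varepsilon|\tau|)^{-1}$ above it. Integration proves (20).

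Since $\|\nabla(i\tau+A)^{-1}r\|\le C\|A^{-1/2}r\|_H\le C\varepsilon$, inequalities (5) and (11) give
$$\int_{|\tau|\le\varepsilon^{-2}}\|(i\tau+A)^{-1}r\|_X^2\,d\tau\le C\varepsilon^2 .$$
For $|\tau|\ge\varepsilon^{-2}$, estimate (17) lets us replace $r$ by $J^*\mathcal IF$ at cost $O(\varepsilon)$. By (16), the range $|\tau|\ge\varepsilon^{-4}$ then contributes $O(\varepsilon)$. Hence
$$\|\mathcal RF\|^2_{L^2(\mathbb R_+;X)}\le C\varpi^2+C\int_{\mathbb B}\|\widehat K\mathcal IF-\kappa\,\mathcal IPF\|_X^2\,d\tau.\tag{21}$$
By (16), the integral is at most $C\delta^2$. This proves (b).

**The band.** By (b) and density, (c) follows if the integral in (21) is $O_F(\varepsilon^2)$ for data of types N and T. For type N, this follows from (17) and (18).

For type T, take $\gamma=\varepsilon(i\tau/\nu)^{1/2}$. Then $\kappa=\varepsilon^2/(\nu\gamma)$ and $\operatorname{Re}\gamma=|\gamma|/\sqrt2$, and $1\le\sqrt\nu|\gamma|\le\varepsilon^{-1}$ on $\mathbb B$. From (19),
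$$\|w^\gamma\|_{Y^*}\le C|\gamma|^{-1/2},\qquad\|(\gamma^2-\Delta)w^\gamma\|_{Y^*}\le C|\gamma|^{1/2}.$$
On $\partial O$ we have $w^\gamma=\xi+O(|\gamma|^{-1})$ and $\gamma^{-1}\partial_nw^\gamma=\xi+O(|\gamma|^{-1})$.

Put $\phi=\kappa c_\varepsilon w^\gamma(\cdot/\varepsilon)$. For $\varphi\in V$, integration by parts gives
$$
\begin{aligned}
i\tau\,m(\phi,\varphi)+a(\phi,\varphi)={}&\int_{D_\varepsilon}c_\varepsilon\big[\gamma^{-1}(\gamma^2-\Delta)w^\gamma\big](\tfrac x\varepsilon)\cdot\varphi\\
&+\varepsilon\int_{\Gamma_\varepsilon}c_\varepsilon\big[\gamma^{-1}\partial_nw^\gamma+(\varepsilon\gamma+b\kappa)w^\gamma\big](\tfrac x\varepsilon)\cdot\varphi .
\end{aligned}
$$
Thus $\phi=\widehat K(\mathcal IF+r')$ with $\|r'\|_X\le C_F(|\gamma|^{-1/2}+\varepsilon|\gamma|)$. Also $\|\phi-\kappa\mathcal IF\|_X\le C_F|\kappa||\gamma|^{-1/2}$. By (16), the integral in (21) is at most
$$C_F\,\varepsilon^2\int_1^{1/\varepsilon}(s^{-1}+\varepsilon^2s^2)\,\frac{ds}s\le C_F\,\varepsilon^2.\qquad∎$$

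## 6. Proof of Theorem 1

Write $K*F=\int_0^tK(t-s)F(s)\,ds$ and $K\diamond G=\int_0^tK(t-s)G(s)\,dW(s)$, and similarly for other kernels. All processes are taken progressively measurable.

**Stability.** The solution $u^\varepsilon$ is a fixed point of
$$\Psi(v)=e^{-tA}u_0^\varepsilon+K*F_\varepsilon(v)+K\diamond G_\varepsilon(v).$$
By (15), for $\lambda\ge1$,
$$\int_0^\infty e^{-\lambda t}\|K(t)\|^2dt\le C(\lambda^{-1}+\delta^2).$$
Fix $\lambda$ large. By Itô's isometry and Cauchy–Schwarz, $\Psi$ is a $\frac12$-contraction for the norm $(\mathbb E\int_0^Te^{-\lambda t}\|v\|_X^2dt)^{1/2}$ when $\varepsilon$ is small. Therefore
$$[\![u^\varepsilon-v]\!]_X\le C[\![\Psi(v)-v]\!]_X\tag{22}$$
for every square-integrable $X$-valued process $v$. If $h$ does not depend on $v$, then $\Psi(v)$ depends only on the bulk part of $v$. In that case (22) also holds with $D_\varepsilon$ in place of $X$.

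**Consistency.** Put
$$\rho_\varepsilon=\varpi+e_\varepsilon+[\![f^0-\Pi f^0]\!]_D+[\![g^0-\Pi g^0]\!]_D .$$
It tends to zero under (H) and is $O(\varepsilon)$ under (R).

We identify $\zeta\in L^2(D\times\partial O)$ with $(0,\zeta)\in\mathbb X$. For such $\zeta$ and $v\in H^1(D)$, define the two-scale coefficients
$$F(v)=(f(v),0),\qquad G(v,\zeta)=\big(g(v),\,h(t,x,y,v(x)+\zeta(x,y))\big).$$
On each cell, compare the value at $x$ with the average over $x'\in Q$. The Lipschitz bounds and (6) give
$$
\begin{aligned}
&[\![F_\varepsilon(v)-\mathcal IF(v)]\!]_X+[\![G_\varepsilon(v+\mathcal I\zeta)-\mathcal IG(v,\zeta)]\!]_X\\
&\qquad\le C\big(\rho_\varepsilon+\varepsilon[\![\nabla v]\!]_D+[\![\zeta-\Pi\zeta]\!]_{\mathbb X}\big).
\end{aligned}\tag{23}
$$

Define
$$\zeta^\varepsilon=\delta^{-1}k\diamond Ph(u),\qquad\text{so that}\quad[\![\zeta^\varepsilon]\!]_{\mathbb X}\le[\![Ph(u)]\!]_{\mathbb X}.$$
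Use the mild form of (3), Proposition 6 for the initial data, and (23) with $\zeta=0$. In the norm $[\![\cdot]\!]_X$ we obtain
$$\Psi(u)-u=\delta\,\mathcal I\zeta^\varepsilon+\mathcal R*F(u)+\mathcal R\diamond G(u,0)+O(\rho_\varepsilon).\tag{24}$$
For $E=X$ or $E=L^2(D_\varepsilon)$, Itô's isometry gives
$$[\![\mathcal R\diamond G]\!]_E^2\le\mathbb E\int_0^T\sum_j\|\mathcal R(\cdot)G_j(s)\|^2_{L^2(\mathbb R_+;E)}\,ds.\tag{25}$$
The same bound, with a factor $T$, holds for $\mathcal R*F$. Proposition 7 now shows that
$$[\![\Psi(u)-u]\!]_X\le C(\rho_\varepsilon+\delta),\qquad[\![\Psi(u)-u]\!]_{D_\varepsilon}\le C\rho_\varepsilon .$$
With (22), this proves (a), (b) and (c).

Under (R), Proposition 7(b),(c) and dominated convergence in (25) give the more precise relation
$$[\![\Psi(u)-u-\delta\,\mathcal I\zeta^\varepsilon]\!]_X=o(\delta).\tag{26}$$

**Lower bound.** Take $\varphi\in C_c^\infty(Y^*)$ with integral one, extended periodically. Since $\operatorname{div}u^\varepsilon=0$, on each perforated cell
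$$\varepsilon^{-d}\int_Q\varphi(\tfrac x\varepsilon)\operatorname{div}u=\varepsilon^{-d-1}\int_{Q^*}(u^\varepsilon-u)\cdot(\nabla\varphi)(\tfrac x\varepsilon).$$
The left sides define a step function that converges to $\operatorname{div}u$ in $[\![\cdot]\!]_D$. The right sides bound its norm by $\varepsilon^{-1}\|\nabla\varphi\|_Y[\![u^\varepsilon-u]\!]_{D_\varepsilon}$. This proves (d). ∎

## 7. Proof of Theorem 2

Define the $L^2(D)$-valued martingales
$$M^\varepsilon=\frac1\theta\sum_i\int_0^\cdot\Big(\int_{\partial O}h_i'(u)\zeta^\varepsilon\,d\sigma\Big)dW_i,\qquad M=\sum_{i,j}\int_0^\cdot\Xi_{ij}\,dB_{ij}.$$
Let $z^\varepsilon$ solve (4) with $dM^\varepsilon$ in place of $dM$. The derivatives $f',g',h'$ are bounded, so the energy estimate gives $[\![z^\varepsilon]\!]_{H_0^1}\le C$.

**Lemma 8.**

(i) $z^\varepsilon\to z$ stably in $L^2((0,T)\times D)$, and $[\![z^\varepsilon]\!]_D\to[\![z]\!]_D$.

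(ii) $[\![\zeta^\varepsilon-\Pi\zeta^\varepsilon]\!]_{\mathbb X}\to0$.

(iii) The pair $w^\varepsilon=(z^\varepsilon,z^\varepsilon+\zeta^\varepsilon)$ satisfies $\lim_{R\to\infty}\limsup_{\varepsilon\to0}[\![w^\varepsilon1_{|w^\varepsilon|>R}]\!]_{\mathbb X}=0$.

*Proof.* **Step 1: the new Brownian motions.** Put
$$\eta_j^\varepsilon(t)=\delta^{-1}\int_0^tk(t-s)\,dW_j(s),\qquad B_{ij}^\varepsilon=\int_0^\cdot\eta_j^\varepsilon\,dW_i .$$
The $\eta_j^\varepsilon$ are independent centred Gaussian processes. Their variance is at most one, and equals one for $t\ge\varepsilon^2$. Values at times more than $\varepsilon^2$ apart are independent. Hence, in $L^2(\Omega)$,
$$\int_0^t\eta_j^\varepsilon\,ds\to0,\qquad\int_0^t\eta_j^\varepsilon\eta_{j'}^\varepsilon\,ds\to t\,1_{j=j'} .$$
The covariation matrix of any finite subfamily of $(W,B^\varepsilon)$ thus tends in probability to $t\,\mathrm{Id}$. Continuous martingales with this property, started at zero, converge in law to standard Brownian motion [16, Theorem 7.1.4]. So finite subfamilies of $(W,B^\varepsilon)$ converge in law to those of $(W,B)$.

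The process $B^\varepsilon$ is $\sigma(W)$-measurable, and bounded continuous cylinder functions of $W$ are dense in $L^1(\sigma(W))$. Hence finite subfamilies of $B^\varepsilon$ converge stably to those of $B$. By the Burkholder inequality, each $B_{ij}^\varepsilon(t)$ has uniformly bounded moments of every order.

**Step 2: the solution map.** For a square-integrable $L^2(D)$-valued process $U$, let $\mathcal ZU$ be the solution $v$ of
$$v=\partial_t(S*U)+S*(f'(u)v)+S\diamond(\bar g'(u)v).$$
The first term has Fourier multiplier $i\tau(i\tau+A_0)^{-1}$, of norm at most one. A weighted contraction argument, as for (22), shows that $\mathcal Z$ is linear and bounded for $[\![\cdot]\!]_D$. By the stochastic Fubini theorem, $z^\varepsilon=\mathcal ZM^\varepsilon$ and $z=\mathcal ZM$.

**Step 3: finite approximations.** Call a process *elementary* if it is bounded, predictable, piecewise constant on a deterministic partition, and has finitely many nonzero components.

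Fix $\alpha>0$ and choose an elementary $\Phi=(\Phi_j)$ with $[\![Ph(u)-\Phi]\!]_{\mathbb X}\le\alpha$. The processes $\delta^{-1}k\diamond\Phi$ and $\sum_j\Phi_j\eta_j^\varepsilon$ agree except within time $\varepsilon^2$ after a partition point. Both have bounded second moments. Therefore
$$\limsup_{\varepsilon\to0}\,[\![\zeta^\varepsilon-\textstyle\sum_j\Phi_j\eta_j^\varepsilon]\!]_{\mathbb X}\le\alpha.\tag{27}$$
Hölder's inequality and bounded convergence give $[\![(\Phi_j-\Pi\Phi_j)\eta_j^\varepsilon]\!]_{\mathbb X}\to0$. Since $\alpha$ is arbitrary, (ii) follows.

Put $\Xi'_{ij}=\theta^{-1}\int_{\partial O}h_i'(u)\Phi_j\,d\sigma$. For small $\varepsilon$, the martingales $M^\varepsilon$ and $M$ are within $C\alpha$ of $\sum\int\Xi'_{ij}\,dB_{ij}^\varepsilon$ and $\sum\int\Xi'_{ij}\,dB_{ij}$ respectively, in $[\![\cdot]\!]_D$.

Approximate $\Xi'$ in $L^4(\Omega\times(0,T);\ell^2(L^2(D)))$ by an elementary process with the same finite range of $j$. Since $\mathbb E|\eta_j^\varepsilon|^4\le3$, the resulting error can be made at most $\alpha$, uniformly in $\varepsilon$. Let $\xi_{lij}$ be the values of this process on $(t_l,t_{l+1}]$, and let $\Delta_l$ denote the increment over that interval. After refining the partition, Itô's isometry shows that $M^\varepsilon$ is within $C\alpha$ of the finite sum
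$$\sum_{l,i,j}1_{t>t_{l+1}}\,\xi_{lij}\,\Delta_lB_{ij}^\varepsilon .$$
The same holds for $M$, with $B$ in place of $B^\varepsilon$.

Let $Z_{lij}=\mathcal Z(1_{t>t_{l+1}}\xi_{lij})$. This is the solution of the homogeneous linearized equation started from $\xi_{lij}$ at time $t_{l+1}$. It is $\mathcal F$-measurable, does not depend on $\varepsilon$, and lies in $L^4(\Omega;L^2((0,T)\times D))$. The scalar increments are known at time $t_{l+1}$, so they factor out of the equation. Step 2 gives
$$
\limsup_{\varepsilon\to0}\,[\![z^\varepsilon-\textstyle\sum Z_{lij}\Delta_lB_{ij}^\varepsilon]\!]_D+[\![z-\textstyle\sum Z_{lij}\Delta_lB_{ij}]\!]_D\le C\alpha.\tag{28}
$$

**Step 4: conclusion.** By Step 1, the first finite sum in (28) converges stably to the second. Its norm is bounded in $L^3(\Omega)$, so its second moment also converges. Letting $\alpha\to0$ proves (i).

By Hölder's inequality, the $Z_{lij}$ in (28) can be replaced by bounded truncations at a further cost $\alpha$. Together with (27), this places $w^\varepsilon$ asymptotically within $C\alpha$ of a family bounded in $L^4$ in all variables. This proves (iii). ∎

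**Linearization.** Define
$$F^\varepsilon_1=(f'(u)z^\varepsilon,0),\qquad G^\varepsilon_1=\big(g'(u)z^\varepsilon,\,h'(u)(z^\varepsilon+\zeta^\varepsilon)\big).$$
These are bounded in $[\![\cdot]\!]_{\mathbb X}$, and $z^\varepsilon=S*\bar F_1^\varepsilon+S\diamond\bar G_1^\varepsilon$. We claim that
$$[\![G(u+\delta z^\varepsilon,\delta\zeta^\varepsilon)-G(u,0)-\delta G_1^\varepsilon]\!]_{\mathbb X}=o(\delta),\tag{29}$$
and likewise for $F$.

Indeed, for $c\in\{f,g,h\}$, the quantity
$$r_c(s)=\sup_{0<|v|\le s}\frac{|c(u+v)-c(u)-c'(u)v|}{|v|}$$
is bounded and tends pointwise to zero as $s\to0$. On $\{|w^\varepsilon|\le R\}$, the remainder divided by $\delta$ is at most $R\,r_c(\delta R)$, which tends to zero in $L^2$. On the complement it is at most $C|w^\varepsilon|$. Lemma 8(iii) proves (29).

Now set $v^\varepsilon=u+\delta z^\varepsilon+\delta\,\mathcal I\zeta^\varepsilon$. By (23), Lemma 8(ii) and (29), in the norm $[\![\cdot]\!]_X$,
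$$\Psi(v^\varepsilon)=\Psi(u)+\delta\big(K*\mathcal IF_1^\varepsilon+K\diamond\mathcal IG_1^\varepsilon\big)+o(\delta).$$
By Proposition 7(b), (25) and $\|k\|_{L^2}=\delta$, the parenthesis equals $z^\varepsilon+O(\delta)$. With (26) we obtain $[\![\Psi(v^\varepsilon)-v^\varepsilon]\!]_X=o(\delta)$. Then (22) gives the expansion
$$[\![u^\varepsilon-u-\delta z^\varepsilon-\delta\,\mathcal I\zeta^\varepsilon]\!]_X=o(\delta).$$

The term $\mathcal I\zeta^\varepsilon$ has no bulk part. The operator $\mathcal M$ is uniformly bounded on $L^2$, and $\|\mathcal Mv-v\|\le C\varepsilon\|\nabla v\|$ for $v\in H^1(D)$ by (6). Hence
$$[\![\delta^{-1}(\mathcal Mu^\varepsilon-u)-z^\varepsilon]\!]_D\to0 .$$
Theorem 2 follows from Lemma 8(i). ∎

## 8. Proof of Theorem 3

We first show that, for every $F\in\mathbb X$,
$$\varepsilon\|J^*\mathcal IF\|_H^2\to\|PF\|_{\mathbb X}^2.\tag{30}$$
For $F$ of type T, fix $\varepsilon$ and let $\gamma\to+\infty$ in (19). This shows that $\mathcal IF\in H$. Since $\mathcal IF$ has no bulk part, $J^*\mathcal IF=\varepsilon^{-1}\mathcal IF$. For finite sums of such data, therefore,
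$$\varepsilon\|J^*\mathcal IF\|_H^2=\|\mathcal IF\|_X^2\to\|F\|_{\mathbb X}^2 .$$
By (18), data of type N contribute nothing in the limit. Since $\varepsilon^{1/2}J^*\mathcal I$ is a contraction, density proves (30).

Itô's formula for (2) reads
$$
\begin{aligned}
\mathbb E\|u^\varepsilon(T)\|_H^2+2\,\mathbb E\int_0^Ta(u^\varepsilon,u^\varepsilon)\,dt
={}&\mathbb E\|u_0^\varepsilon\|_H^2+2\,\mathbb E\int_0^T\langle F_\varepsilon(u^\varepsilon),u^\varepsilon\rangle\,dt\\
&+[\![J^*G_\varepsilon(u^\varepsilon)]\!]_H^2 .
\end{aligned}
$$
By Theorem 1(a), the drift and friction terms are $O(1)$, as is the initial term. Theorem 1(a) and (23) also give $[\![G_\varepsilon(u^\varepsilon)-\mathcal IG(u,0)]\!]_X\to0$. By (30) and dominated convergence,
$$\varepsilon[\![J^*G_\varepsilon(u^\varepsilon)]\!]_H^2\to[\![Ph(u)]\!]^2_{D\times\partial O}.$$

Finally, $\|e^{-tA}J^*\|^2=\|K(2t)\|$, so the mild formula gives
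$$\varepsilon\,\mathbb E\|u^\varepsilon(T)\|_H^2\le o(1)+C\int_0^T\varepsilon\|K(2(T-s))\|\;\mathbb E\|G(u(s),0)\|_{\mathbb X}^2\,ds .$$
This tends to zero by (15) and dominated convergence. Multiplying Itô's formula by $\varepsilon$ proves the theorem. ∎
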